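\documentclass[aps,pra,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Nonlinear stability of kinks and snaking rates of dark soliton stripes\\
in a droplet-bearing environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the planar kink of the two-dimensional extended Gross-Pitaevskii equation is nonlinearly stable on the entire plane. A perturbation of small excess energy $\E$ leaves the solution within $O(\sqrt{\E})$ of a gently corrugated kink for all times. The interface moves by at most $O(\sqrt{\E}\,t^{1/3})$ at large times $t$, and this rate is optimal. The same holds for the cubic-quintic model and, with the optimal rate $\sqrt{\ln t}$, for the three-dimensional droplet model. For dark soliton stripes we derive a dispersion relation without fitting parameters. It has the exact long-wavelength slope and the exact cutoff, and we prove that it gives the growth rate of the snake instability to within $10\%$ at every unstable wavenumber and every chemical potential. Near the lower edge $\mu_c$ of the stripe family we obtain the whole instability band in closed form. The maximal growth rate vanishes there as $(\mu-\mu_c)^{3/2}$.
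\end{abstract}

\maketitle

\section{Introduction}

In a Bose mixture, the competition between mean-field interactions and quantum fluctuations produces a dilute liquid that can coexist with vacuum~\cite{Petrov,PA}. In two dimensions (2D) this liquid obeys an extended Gross-Pitaevskii equation (eGPE) with a logarithmic nonlinearity. Bougas, Katsimiga, Kevrekidis and Mistakidis~\cite{BKKM} identified its quasi-one-dimensional states and computed their Bogoliubov-de Gennes (BdG) spectra. They found the kink to be spectrally stable against transverse modes, whereas the dark soliton stripe (DSS) undergoes the snake instability.

The spectral stability of the kink was explained analytically in Ref.~\cite{MBKK}, which also covers the cubic-quintic model and the 3D eGPE. Holmer, Kevrekidis and Pelinovsky~\cite{HKP} then proved orbital stability in 1D for competing power nonlinearities, and noted that stability under transversely periodic perturbations follows; see also Ref.~\cite{KP} on the persistence of kinks. An infinitely long interface poses a different problem. It can be displaced arbitrarily far, over a long enough stretch, at arbitrarily small cost in energy. Hence the energy does not confine the solution near any rigid translate of the kink.

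For the DSS, the variational approach of Ref.~\cite{BKKM} uses four fitted constants. It reproduces the growth rate at small wavenumbers $k$, but yields neither a fastest mode nor a cutoff, and the rest of the band was left as an open problem. General criteria give the existence of unstable wavenumbers~\cite{RT} and the long-wavelength slope~\cite{KamPit}. For the cubic equation the slope and the cutoff are classical~\cite{KT}, and the growth rate has been expanded to order $k^3$~\cite{GA}. We know of no earlier approximation for the eGPE with a controlled error across the band.

Here we treat both problems analytically. Theorem~\ref{thm:kink} establishes the nonlinear stability of the kink on $\R^2$ and $\R^3$, for the three models of Ref.~\cite{MBKK}, and determines how fast the interface can drift. Theorem~\ref{thm:dss} gives the snaking rate throughout the band, with an explicit error bound that is uniform in the chemical potential.

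Section~\ref{sec:model} fixes the model, and Sec.~\ref{sec:states} describes the stationary states. The kink is treated in Sec.~\ref{sec:kink} and the DSS in Sec.~\ref{sec:dss}. Section~\ref{sec:end} summarizes the results and lists what remains open.

\section{Two-dimensional droplet model}\label{sec:model}

The dimensionless eGPE is~\cite{PA,BKKM}
\begin{equation}
i\Psi_t=-\tfrac12\nabla^2\Psi+|\Psi|^2\ln(|\Psi|^2)\Psi. \label{eGPE}
\end{equation}
A background of density $n$ has chemical potential $\mu=n\ln n$. The kink exists at $\mu_c=-1/(2\sqrt e)$, where $n=e^{-1/2}$, and the DSS exists for $\mu>\mu_c$, where $n>e^{-1/2}$. We set
\begin{equation}
\epsilon=\ln n+\tfrac12\ge0,\qquad
\Psi=\sqrt n\,e^{-i\mu t}\psi(\sqrt n\,x,\sqrt n\,y,nt). \label{scaling}
\end{equation}
Wavenumbers and growth rates below are thus converted to the units of Eq.~\eqref{eGPE} by the factors $\sqrt n$ and $n$. The equation becomes
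\begin{equation}
i\psi_t=-\tfrac12\nabla^2\psi+W'(|\psi|^2)\psi,\qquad
W(s)=\tfrac12(1-s)^2[\epsilon+h(s)], \label{NLS}
\end{equation}
where
\begin{equation}
h(s)=s\tilde h(s),\qquad
\tilde h(s)=\frac{1-s+s\ln s}{(1-s)^2}=\int_0^1\frac{\tau\,d\tau}{\tau+s(1-\tau)}.
\end{equation}
The integral shows that on $[0,1]$ the function $\tilde h$ decreases from $1$ to $1/2$, while $h$ is increasing and concave. In particular $0<h'\le\tilde h\le1$.

Throughout, $\|\cdot\|$ and $\ip{\cdot}{\cdot}$ refer to $L^2$. The letters $c,C$ denote positive constants that depend only on the model, and not on $\epsilon$, $k$ or $t$.

\section{Effective description \& stationary states}\label{sec:states}

Real profiles $U(x)$ with unit background satisfy $U''=2W'(U^2)U$ and $U'^2=2W(U^2)$. For $\epsilon>0$ this gives the DSS $v(x)$, the odd solution of
\begin{equation}
v'=(1-v^2)w,\qquad w=\sqrt{\epsilon+h(v^2)}. \label{DSS}
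\end{equation}
For $\epsilon=0$ it gives the kink $\phi(x)$, which increases from $0$ to $1$:
\begin{equation}
\phi'=g(\phi),\qquad 2W(\rho^2)=g(\rho)^2,\qquad
g(\rho)=(1-\rho^2)\sqrt{h(\rho^2)}.
\end{equation}
Its surface tension is $\sigma=\|\phi'\|^2$, which for this model equals
\begin{equation}
\sigma=\frac12\int_0^1\sqrt{1-s+s\ln s}\;ds. \label{sigma}
\end{equation}

After rescaling, the other two models of Ref.~\cite{MBKK} have the same structure. The 2D cubic-quintic model has $g=\rho(1-\rho^2)$, and the 3D eGPE has $g=\rho(1-\rho)\sqrt{1+2\rho}$. In dimension $d$ we write the coordinates as $(x,y)\in\R\times\R^{d-1}$. Our analysis of the kink uses only two properties, which all three models share.
\begin{itemize}
\item[(P1)] $g\in C^1[0,\infty)$, $g(0)=g(1)=0$, $g>0$ on $(0,1)$, and $g'(0)>0>g'(1)$.
\item[(P2)] $F(\psi)=W'(|\psi|^2)\psi$ is $C^2$ with $|D^2F|\le C(1+|\psi|^a)$, where $a=3$ if $d=2$ and $a=2$ if $d=3$. Also, $\rho|W'(\rho^2)|\le CW(\rho^2)$ for $\rho\ge2$.
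\end{itemize}

A small perturbation $(p+iq)\cos(k\cdot y)$ of $U$ obeys the BdG equations
\begin{gather}
2p_t=(L_-+k^2)q,\qquad 2q_t=-(L_++k^2)p, \label{BdG}\\
L_-=-\partial_x^2+2W'(U^2),\qquad L_+=L_-+4U^2W''(U^2),\nonumber
\end{gather}
with $L_-U=L_+U'=0$. We shall repeatedly use Jacobi's identity
\begin{equation}
\ip{f\eta}{L(f\eta)}=\int f^2\eta'^2\,dx+\int f\,(Lf)\,\eta^2\,dx \label{Jacobi}
\end{equation}
for a Schr\"odinger operator $L$. Taking $f=U'>0$ shows that $L_+\ge0$ for both states.

\section{Stability \& dynamics of the kink}\label{sec:kink}

Write $\psi=\phi+u$ with $u\in H^1(\R^d)$. The energy in excess of that of the kink is
\begin{equation}
\E=\int\big[\tfrac12|\nabla u|^2+G\big],\qquad
G=W(|\phi+u|^2)-W(\phi^2)-2F(\phi)\,\mathrm{Re}\,u .
\end{equation}
It is $O(\|u\|_{H^1}^2)$ for small $u$. Set $\rho=|\psi|$ and $J=(|\nabla\psi|^2-|\nabla\rho|^2)^{1/2}$. Where $\psi$ has a phase $\theta$, one has $J=\rho|\nabla\theta|$, but we do not assume that $\psi$ is free of vortices. Finally, let
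\begin{equation}
\ell_2(t)=(1+|t|)^{1/3},\qquad \ell_3(t)=\sqrt{\ln(2+|t|)}.
\end{equation}

\begin{theorem}\label{thm:kink}
In each of the three models, every datum in $\phi+H^1(\R^d)$ generates a global solution. There is $\E_0>0$ such that the following holds for solutions with $\E\le\E_0$.

(a) For every $t$ there is a smooth interface position $X(\cdot,t)$ with
\begin{equation}
\big\||\psi|-\phi(x-X(y,t))\big\|_{H^1(\R^d)}+\|J\|
+\|\nabla X\|+\|\nabla X\|_{L^\infty}\le C\sqrt\E. \label{stab}
\end{equation}
Moreover, on the ball of radius $R$ about any point $(X(y_0,t),y_0)$, the field $\psi$ lies within $C_R\sqrt\E$ in $H^1$ of a flat kink $e^{i\theta_0}\phi(x-X(y_0,t))$.

(b) For every $t$, $\ \sup_y|X(y,t)-X(y,0)|\le C\sqrt\E\,\ell_d(t)$.

(c) The rate in (b) is optimal. For every large $T$ there are solutions with arbitrarily small $\E>0$ such that, for any $X$ satisfying Eq.~\eqref{stab},
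\[
\sup_{0\le t\le T}|X(0,t)-X(0,0)|\ge c\sqrt\E\,\ell_d(T).
\]
\end{theorem}

The proof starts from Bogomolny's completion of the square~\cite{Bog}, applied to $|\psi|$. This avoids the weighted spectral estimates of Ref.~\cite{HKP}. Stability up to a space-dependent modulation has been obtained by energy methods in other settings, for example for Klein-Gordon plane waves~\cite{BGR}.

\subsection{Excess energy and global existence}

The perturbation solves $iu_t=-\frac12\nabla^2u+N$, where $N=F(\phi+u)-F(\phi)=\partial G/\partial\bar u$. By (P2),
\[
N|_{u=0}=0,\qquad |D_uN|\le C(1+|u|^{a+1}),\qquad
|\partial_xN|\le C(|u|+|u|^{a+1}),
\]
and $(d-2)(a+1)<4$. For such energy-subcritical nonlinearities, Kato's theory~\cite{Kato} gives a unique solution that is continuous in $H^1$, conserves $\E$, and exists as long as $\|u\|_{H^1}$ stays bounded.

Let $\mathcal W$ be the integral of $W(|\psi|^2)$ over the set $|u|>3$. Then
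\begin{equation}
\tfrac12\|\nabla u\|^2+\mathcal W\le\E+C\|u\|^2. \label{Garding}
\end{equation}
Splitting the next integral at $|u|=3$ and using (P2), we find
\[
\frac{d}{dt}\|u\|^2=-2\int\big[W'(|\psi|^2)-W'(\phi^2)\big]\phi\,\mathrm{Im}\,u
\le C(\mathcal W+\|u\|^2).
\]
Gronwall's inequality now bounds $\|u(t)\|_{H^1}^2$ by $Ce^{C|t|}(|\E|+\|u(0)\|^2)$, so the solution is global.

Next consider the nonnegative density
\begin{equation}
\mathcal B=\tfrac12|\nabla\psi|^2+W(\rho^2)-g(\rho)\rho_x
=\tfrac12\big[(\rho_x-g(\rho))^2+|\nabla_y\rho|^2+J^2\big].
\end{equation}
It vanishes for $\psi=\phi$, and $g(\rho)\rho_x$ is an $x$-derivative. For smooth compactly supported $u$, integration by parts with $\phi''=2F(\phi)$ gives $\int\mathcal B=\E$. By density and Fatou's lemma,
\begin{equation}
\int\mathcal B\le\E\qquad\text{for all }u\in H^1(\R^d). \label{Bog}
\end{equation}
In 1D the integration by parts is valid for every $H^1$ perturbation. Write $\phi_X=\phi(\cdot-X)$ and $\delta(\rho)=\|\rho'-g(\rho)\|$. For $0\le\rho\in\phi+H^1(\R)$, the excess energy relative to any $\phi_X$ equals $\delta(\rho)^2/2$. Equation~\eqref{Garding} therefore yields
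\begin{equation}
\|(\rho-\phi_X)'\|^2\le\delta(\rho)^2+C\|\rho-\phi_X\|^2. \label{slice}
\end{equation}

\subsection{Shape of the interface}

\begin{lemma}\label{lem:1D}
There is $\delta_0>0$ such that, if $0\le\rho\in\phi+H^1(\R)$ and $\delta(\rho)\le\delta_0$, then $\|\rho-\phi_X\|\le C\delta(\rho)$ for some $X$.
\end{lemma}

\noindent\emph{Proof.} Translate $\rho$ so that $\rho(0)=\phi(0)$. Put $r=\rho-\phi$ and $\mathcal N=g(\phi+r)-g(\phi)-g'(\phi)r$. Since $(\ln\phi')'=g'(\phi)$,
\[
r(x)=\int_0^x\frac{\phi'(x)}{\phi'(z)}\,\big[\rho'-g(\rho)+\mathcal N\big](z)\,dz .
\]
By (P1), the kernel is at most $Ce^{-c|x-z|}$ for $z$ between $0$ and $x$. On any bounded interval $I\ni0$, Young's inequality gives
\[
\|r\|_{L^2(I)}+\|r\|_{L^\infty(I)}\le C_1\big(\delta+\|\mathcal N\|_{L^2(I)}\big).
\]
Choose $r_0$ such that $|\mathcal N|\le|r|/(2C_1)$ whenever $|r|\le r_0$. As long as $|r|\le r_0$ on $I$, the left side is at most $2C_1\delta$. If $2C_1\delta_0<r_0$, continuity lets $I$ grow to all of $\R$. \hfill$\square$

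\medskip
To prove (a), fix $t$. Cover $\R^{d-1}$ by the cubes $\Omega_j=j+(-1,1)^{d-1}$, $j\in\mathbb Z^{d-1}$, and let $E_j=\int_{\R\times\Omega_j}\mathcal B$. By Eq.~\eqref{Bog}, $\sum_jE_j\le C\E$. Poincar\'e's inequality in $y$ gives
\[
\int_{\Omega_j}\Big[\delta(\rho(\cdot,y'))^2
+\int_{\Omega_j}\|\rho(\cdot,y)-\rho(\cdot,y')\|^2dy\Big]dy'\le CE_j .
\]
Pick a slice $y'$ on which the bracket is at most $CE_j$. For small $\E_0$, Lemma~\ref{lem:1D} applies to this slice and provides $X_j$ with
\begin{equation}
\int_{\Omega_j}\|\rho(\cdot,y)-\phi_{X_j}\|^2dy\le CE_j. \label{cube}
\end{equation}
If $\Omega_i$ and $\Omega_j$ overlap, which we write $i\sim j$, it follows that $\|\phi_{X_i}-\phi_{X_j}\|^2\le C(E_i+E_j)$. Since $c\min(|X|,1)\le\|\phi_X-\phi\|\le C|X|$, we get $|X_i-X_j|^2\le C(E_i+E_j)$.

Let $\chi_j$ be a smooth partition of unity formed by translates of one function and subordinate to the cubes. Define $X=\sum_j\chi_jX_j$. On $\Omega_j$,
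\[
|X-X_j|^2+|\nabla X|^2\le C\sum_{i\sim j}E_i .
\]
This gives both bounds on $\nabla X$. Together with Eq.~\eqref{cube}, it shows that $r=\rho-\phi(x-X(y))$ satisfies $\|r\|^2\le C\E$. Integrating Eq.~\eqref{slice} over $y$ bounds $r_x$. Equation~\eqref{Bog} bounds $J$ and $\nabla_y\rho$, and hence $\nabla_yr=\nabla_y\rho+\phi'(x-X)\nabla X$. This proves Eq.~\eqref{stab}.

On the ball in (a), the function $\phi_{X(y_0)}$ is bounded below in terms of $R$. The ratio $Z=\psi/\phi_{X(y_0)}$ obeys $|\nabla Z|^2=|\nabla|Z||^2+J^2/\phi_{X(y_0)}^2$. By Eq.~\eqref{stab}, both $\nabla Z$ and $|Z|-1$ have $L^2$ norm at most $C_R\sqrt\E$ on the ball. By Poincar\'e's inequality, $Z$ is that close in $H^1$ to its mean, whose modulus is therefore within $C_R\sqrt\E$ of $1$. This completes (a).

\subsection{Drift of the interface}

Displacing the interface requires a transport of atoms, and the energy limits the current. Fix $t$ and $y_0$, and put $X_0=X(y_0,0)$ and $R=2+|t|^{2/3}$. Let $\chi(y)\ge0$ be smooth and even, with unit integral and support in the unit ball. Let $0\le\vartheta\le1$ be a smooth compactly supported function equal to $1$ on $[-1,1]$. Define
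\[
\zeta=\vartheta\Big(\frac{x-X_0}{R}\Big)\chi_R(y),\qquad
\chi_R(y)=R^{1-d}\chi\Big(\frac{y-y_0}{R}\Big).
\]
The continuity equation reads $\partial_t\rho^2+\nabla\cdot\mathrm{Im}(\bar\psi\nabla\psi)=0$, and the current has modulus $\rho J$. Since $\rho\le1+|r|$, at all times
\begin{equation}
\Big|\frac{d}{dt}\int\zeta\rho^2\Big|\le\|\rho\nabla\zeta\|\,\|J\|
\le CR^{-d/2}\sqrt\E. \label{flux}
\end{equation}

Let $m(X)=\int\vartheta((x-X_0)/R)\,\phi_X^2\,dx$. Then $-1\le m'\le0$ everywhere, and $m'\le-c$ for $|X-X_0|\le R/2$. As $\zeta$ is bounded in $L^2\cap L^\infty$ uniformly in $R$, Eq.~\eqref{stab} gives
\[
\int\zeta\rho^2=\int\chi_R\,m(X(y))\,dy+O(\sqrt\E).
\]
Integrating $\nabla X$ along rays from $y_0$, we also have
\[
\int\chi_R|X(y)-X(y_0)|\,dy\le C\int_{|y-y_0|<R}\frac{|\nabla X|\,dy}{|y-y_0|^{d-2}}
\le C\sqrt\E\times\begin{cases}\sqrt R,&d=2,\\ \sqrt{\ln R},&d=3.\end{cases}
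\]
The last step uses the $L^\infty$ bound on $\nabla X$ for $|y-y_0|<1$ and the $L^2$ bound elsewhere. Apply these two estimates at the times $0$ and $t$, and integrate Eq.~\eqref{flux} in between. Since $|t|R^{-d/2}\le C\ell_d(t)$,
\[
c\min\big(|X(y_0,t)-X_0|,R/2\big)\le|m(X(y_0,t))-m(X_0)|\le C\sqrt\E\,\ell_d(t).
\]
Because $\ell_d(t)\le CR$ and $\E_0$ is small, the minimum cannot equal $R/2$. This proves (b).

\subsection{Optimality of the drift rate}

We first solve the linear problem~\eqref{BdG} with data $p_k=\phi'$, $q_k=0$. Its conserved energy and $L_+\ge0$ give $\ip{q_k}{(L_-+k^2)q_k}\le\sigma k^2$. For any $q=\phi\eta$, the Cauchy-Schwarz inequality and Eq.~\eqref{Jacobi} give
\[
4\ip{\phi'}{q}^2\le\int(\phi^2)'\eta^2=-2\int\phi^2\eta\eta'
\le|k|^{-1}\ip{q}{(L_-+k^2)q},
\]
first for compactly supported $q$ and then by density. Moreover, $2\,d\ip{\phi'}{q_k}/dt=-k^2\ip{\phi'}{p_k}$. Hence
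\begin{equation}
\Big|\frac1T\int_0^T\frac{\ip{\phi'}{p_k}}{\sigma}\,dt\Big|
\le\frac{1}{T\sqrt{\sigma|k|^3}}, \label{average}
\end{equation}
while the integrand equals $1$ at $t=0$. The frequency $\sqrt{\sigma|k|^3}$ is that of a classical capillary wave.

Let $k_T=(4/\sigma T^2)^{1/3}$, so that the right side of Eq.~\eqref{average} is at most $1/2$ for $|k|\ge k_T$. Define $\xi(y)$ by $\hat\xi=|k|^{-2}$ for $k_T<|k|<1$ and $\hat\xi=0$ otherwise. For large $T$, both $\int\hat\xi\,dk$ and $\|\nabla\xi\|^2$ are comparable to $\ell_d(T)^2$. Take $u(0)=-\alpha\,\xi(y)\phi'(x)$ and let $\alpha\to0^+$ at fixed $T$. Then $\E=\frac12\sigma\alpha^2\|\nabla\xi\|^2+o(\alpha^2)$, so $\sqrt\E$ is comparable to $\alpha\ell_d(T)$.

On $[0,T]$ the Gronwall bound gives $\|u\|_{H^1}=O(\alpha)$. By (P2), the nonlinear remainder $N-DF(\phi)u$ is then $O(\alpha^2)$ in $H^{-1}$. The linearized flow is bounded on $H^{\pm1}$ over $[0,T]$. Thus $u/\alpha$ converges to the linear solution in $H^{-1}$ and, by interpolation, in $L^2$. Since $\phi>0$ and $|\rho-\phi|\le|u|$, the quotient $(\rho-\phi)/\alpha$ converges in $L^2$ to the real part of that solution. Therefore
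\[
Y(t):=-\frac1\sigma\int\chi(y)\phi'(x)(\rho-\phi)
=\frac{\alpha}{(2\pi)^{d-1}}\int\hat\chi\,\hat\xi\,
\frac{\ip{\phi'}{p_k(t)}}{\sigma}\,dk+o(\alpha).
\]
Here $\hat\chi\ge\cos1$ for $|k|\le1$. By Eq.~\eqref{average}, there is $t\in[0,T]$ with
\[
Y(0)-Y(t)\ge c\,\alpha\,\ell_d(T)^2\ge c\sqrt\E\,\ell_d(T).
\]
On the other hand, Eq.~\eqref{stab} gives $|Y(t)-\Theta(X(0,t))|\le C\sqrt\E$. Here $\Theta(X)=\sigma^{-1}\ip{\phi'}{\phi-\phi_X}$ is Lipschitz with constant $1$. Part (c) follows once $\ell_d(T)$ is large enough. \hfill$\square$

\section{Stability analysis of a DSS over the entire band}\label{sec:dss}

We return to the 2D eGPE with $\epsilon>0$ and seek solutions of Eq.~\eqref{BdG} proportional to $e^{\lambda t}$, with $U=v$ and $k>0$. On $x\ge0$ we also use $v\in[0,1)$ as a coordinate. The functions $h$, $\tilde h$ and $h'$ are evaluated at $s=v^2$. Define
\begin{gather}
S=\|v'\|^2=2\int_0^1(1-v^2)w\,dv,\qquad
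M_0=\int_0^1\Big[\frac4w+\frac{2(1-v^2)h'}{w^3}\Big]dv,\nonumber\\
\beta(v)=\int_0^v\frac{h'}{w^3}\,dv,\qquad b=\beta(1).
\end{gather}

\begin{theorem}\label{thm:dss}
Let $\epsilon>0$, that is, $\mu>\mu_c$.

(a) $L_-$ has exactly one negative eigenvalue $-k_c^2$, and $\epsilon/\sqrt{1+\epsilon}\le k_c\le\sqrt\epsilon$. For $0<k<k_c$ there is exactly one growing BdG mode, and its rate $\lambda(k)$ is real. For $k\ge k_c$ there is none.

(b) Define
\begin{equation}
\lambda_*^2(k)=\frac{Sk^2}{M(k)},\qquad M(k)=-4\ip{v'}{(L_-+k^2)^{-1}v'}. \label{disp}
\end{equation}
Then, for all $0<k<k_c$,
\begin{equation}
1\le\frac{\lambda_*^2}{\lambda^2}\le
1+\frac{2\epsilon(4+\epsilon)}{3(1+\epsilon)(1+8\epsilon)}<(1.1)^2. \label{error}
\end{equation}

(c) As $k\to0$, $\lambda^2/k^2\to S/M_0$. For all $0<k<k_c$,
\begin{equation}
\frac{S\,(1-bk-k^2/\epsilon)}{M_0+2k/\epsilon}\le\frac{\lambda_*^2}{k^2}
\le\frac{S}{M_0}\Big(1-\frac{k^2}{k_c^2}\Big). \label{explicit}
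\end{equation}

(d) As $\epsilon\to0$, $k_c=\epsilon+O(\epsilon^2\ln^2\epsilon)$. Uniformly in $0<k<k_c$, and with $\sigma$ from Eq.~\eqref{sigma},
\begin{equation}
\lambda^2=\sigma k^2\big[\epsilon-k+O(\epsilon^2\ln^2\epsilon)\big]. \label{flat}
\end{equation}
\end{theorem}

Equation~\eqref{disp} describes a string of tension $S$ and negative mass $-M(k)$. This picture is familiar at $k\to0$~\cite{KamPit}. Here the mass includes the full response of the background phase at wavenumber $k$, and it is found from one scalar linear equation. Variational bounds on transverse growth rates go back at least to Ref.~\cite{LS}, and the constrained positivity argument below is of Vakhitov-Kolokolov type~\cite{VK}. The quantitative statements rest on two identities, Eqs.~\eqref{key} and~\eqref{Darboux}.

\subsection{An explicit comparison function}

For $x\ge0$ set
\begin{equation}
P_k=\frac1w+v\Big(\beta+\frac k\epsilon\Big),\qquad f_k=P_ke^{-kx},\qquad
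A_k=\Big(1-k\beta-\frac{k^2}{\epsilon}\Big)e^{-kx},
\end{equation}
and extend these functions evenly. Since $dw/dv=vh'/w$, we have $P_k'=(\beta+k/\epsilon)v'$. Hence $P_k''=(\beta+k/\epsilon)v''+(1-s)^2h'/w$. The potential of $L_-$ is $v''/v=(1-s)^2h'-2(1-s)w^2$, so $L_-P_k=-2v'$ for $x>0$. Also $f_k'(0^+)=0$, because $v'(0)=w(0)=\sqrt\epsilon$. Thus $f_k$ is positive and satisfies, on the whole line,
\begin{equation}
(L_-+k^2)f_k=-2A_k\,v'. \label{key}
\end{equation}
Integration by parts gives $4\int_0^1P_k\,dv=M_0+2k/\epsilon$.

To estimate $\beta$, let $\Xi=\sqrt h/w$. Then $d\Xi=\epsilon h'\tilde h^{-1/2}w^{-3}dv$, and so
\begin{equation}
\epsilon\beta=\int_0^v\sqrt{\tilde h}\;d\Xi,\qquad
\sqrt{\tilde h}\;\Xi\le\epsilon\beta\le\Xi. \label{beta}
\end{equation}
Consequently $\epsilon b\le(1+2\epsilon)^{-1/2}$ and $\epsilon P_k\ge(\epsilon+h)/w=w$. As $w$ increases and $1-v^2$ decreases, Chebyshev's integral inequality yields
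\begin{equation}
3S\le4\int_0^1w\,dv\le\epsilon M_0. \label{slope}
\end{equation}

By Eq.~\eqref{Jacobi} with $f=|v|$ on each half-line, $L_-\ge0$ on functions that vanish at $x=0$. These have codimension one, so $L_-$ has at most one negative direction. At $k=\epsilon/\sqrt{1+\epsilon}$ we have $bk+k^2/\epsilon<1$. Then $A_k>0$ and $\ip{f_k}{(L_-+k^2)f_k}<0$. At $k=\sqrt\epsilon$ we have $A_k\le0$, and Eqs.~\eqref{Jacobi} and~\eqref{key} give $L_-+k^2\ge0$. This proves the first statement of (a).

\subsection{Variational characterization of the growth rate}

Let $\Pi$ be the orthogonal projection onto $v'$. For $0\le z\le k_c^2$ put
\begin{equation}
\Phi(z)=\sup_{\Pi q\ne0}\frac{-\ip{q}{(L_-+z)q}}{\|\Pi q\|^2}. \label{Phi}
\end{equation}
It suffices to take $q$ real and even, because $L_-\ge0$ on odd functions.

Let $q_R=\vartheta(x/R)P_0$. By Eqs.~\eqref{Jacobi} and~\eqref{key}, $\ip{q_R}{L_-q_R}\to-M_0$ as $R\to\infty$. For compactly supported $q$ we also have $\ip{q}{L_-q_R}\to-2\ip{q}{v'}$. The form of $L_-$ is not negative definite on any plane, so its $2\times2$ matrix on the pair $q,q_R$ has nonpositive determinant for large $R$. In the limit, $-M_0\ip{q}{L_-q}\le4\ip{q}{v'}^2$. With Eq.~\eqref{slope},
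\begin{equation}
\Phi(0)\le4S/M_0\le4\epsilon/3. \label{Phi0}
\end{equation}

The function $\Phi(z)+z$ is a supremum of nonincreasing affine functions, so it is convex and nonincreasing. Since the ground state of $L_-$ is positive, $\Phi>0$ for $z<k_c^2$ and $\Phi(k_c^2)=0$. For $0<z<k_c^2$ the spectrum of $L_-+z+\Phi(z)\Pi$ starts at $0$. This is an eigenvalue, because the essential spectrum starts at $z$. Its eigenfunction must be a multiple of $Q=-(L_-+z)^{-1}v'$. Hence the supremum is attained at $Q$, and
\begin{equation}
\Phi(z)=\frac{S}{\ip{v'}{Q}},\qquad -\Phi'(z)=\frac{\|Q\|^2}{\|\Pi Q\|^2},
\qquad 4\lambda_*^2=k^2\Phi(k^2). \label{Q}
\end{equation}

Now let $K=(L_++k^2)^{-1}>0$. For $\lambda\ne0$ the BdG eigenvalue problem is equivalent to
\[
H(4\lambda^2)q=0,\qquad H(\Gamma)=L_-+k^2+\Gamma K.
\]
Pairing with $q$ shows that $\lambda^2$ is real, and that $\lambda^2\le0$ if $k\ge k_c$. Let $k<k_c$ and $\Gamma\ge0$. The second min-max value of $H(\Gamma)$ is at least $k^2$. The first is continuous in $\Gamma$, negative at $\Gamma=0$, and strictly increasing while it lies below $k^2$. Since $k^2K\ge\Pi$, it is nonnegative at $\Gamma=k^2\Phi(k^2)$. It therefore vanishes exactly once, with a one-dimensional kernel. This completes (a) and shows that
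\begin{equation}
H(4\lambda^2)\ge0,\qquad\lambda\le\lambda_*. \label{upper}
\end{equation}

\subsection{Accuracy of the dispersion relation}

\begin{lemma}\label{lem:gap}
On even functions orthogonal to $v'$, $\ L_+\ge\gamma:=4\epsilon+\frac12$.
\end{lemma}

\noindent\emph{Proof.} Factor $L_+=D^*D$, where
\[
D=\partial_x-\frac{v''}{v'},\qquad \frac{v''}{v'}=\frac vw\big[(1-s)h'-2w^2\big].
\]
The operator $D$ maps even functions to odd ones, and its kernel is spanned by $v'$. By the commutation theorem~\cite{Deift}, $D^*D$ on even functions and $DD^*$ on odd functions have the same nonzero spectrum. From $(v/w)'=(1-s)(1-sh'/w^2)$ we obtain
\begin{equation}
D^*\frac vw=3s-1,\qquad
DD^*\frac vw=\big[4\epsilon+4h+(1-s)(1-3s)h'\big]\frac vw. \label{Darboux}
\end{equation}
Recall that $h\ge sh'$. For $s\le1/3$ this gives
\[
4h+(1-s)(1-3s)h'\ge(1+3s^2)h'\ge h'(\tfrac13)=3-\tfrac94\ln3>\tfrac12 .
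\]
For $s\ge1/3$ it gives the lower bound $(1+3s^2)\tilde h>1/2$. Since $v/w>0$ for $x>0$, Eq.~\eqref{Jacobi} shows that $DD^*\ge\gamma$ on odd functions. \hfill$\square$

\medskip
By the lemma, $k^2K\le\Pi+(k^2/\gamma)(1-\Pi)$ on even functions. Test $H(4\lambda^2)\ge0$ on $Q$, with $z=k^2$, and use Eq.~\eqref{Q}:
\begin{equation}
\frac{\lambda_*^2}{\lambda^2}\le1-\frac{z\,[\Phi'(z)+1]}{\gamma}
\le1+\frac{\Phi(0)-\Phi(z)-z}{\gamma}
\le1+\frac{\Phi(0)-k_c^2}{\gamma}. \label{chain}
\end{equation}
The last two steps use the convexity and the monotonicity of $\Phi(z)+z$. Inserting Eq.~\eqref{Phi0} and $k_c^2\ge\epsilon^2/(1+\epsilon)$ gives the rational bound in Eq.~\eqref{error}. That bound is below $1.21$ precisely when $3.04\epsilon^2-2.33\epsilon+0.63>0$, and this quadratic has negative discriminant. This proves (b).

The upper bound in Eq.~\eqref{explicit} follows from Eqs.~\eqref{Phi} and~\eqref{Phi0}, because $\|q\|^2\ge-\ip{q}{L_-q}/k_c^2$. The lower bound is trivial unless $1-bk-k^2/\epsilon>0$. In that case insert $q=f_k$ in Eq.~\eqref{Phi}. By Eq.~\eqref{key}, $\beta\le b$ and the Cauchy-Schwarz inequality,
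\[
\Phi(k^2)\ge S\Big(1-bk-\frac{k^2}{\epsilon}\Big)
\frac{\int_0^1P_ke^{-2kx}dv}{\big(\int_0^1P_ke^{-kx}dv\big)^2}
\ge\frac{4S\,(1-bk-k^2/\epsilon)}{M_0+2k/\epsilon}.
\]
In particular $\Phi(z)\to\Phi(0)=4S/M_0$ as $z\to0$. The middle bound in Eq.~\eqref{chain} then shows that $\lambda_*/\lambda\to1$. This proves (c).

\subsection{Approach to the kink}

Let $\epsilon$ be small, $0<k\le2\epsilon$, and $\kappa=\epsilon\ln^2\epsilon$. The function $w$ is comparable to $v+\sqrt\epsilon$, so $\int_0^1(\epsilon/w)\,dv\le C\kappa$. Since $0\le w-\sqrt h\le\epsilon/w$, it follows that $S=2\sigma+O(\kappa)$. In Eq.~\eqref{beta} we have $1-\Xi\le\epsilon/w^2$, $\ d\Xi\le C\epsilon w^{-3}dv$ and $1-\sqrt{\tilde h}\le Cv^2\ln(2/v)$. Hence
\begin{equation}
0\le1-\epsilon\beta\le\frac{\epsilon}{w^2}+C\kappa,\qquad
w\le\epsilon P_k\le Cw,\qquad
\epsilon P_k=v+O\Big(\frac\epsilon w+\kappa\Big).
\end{equation}
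Equation~\eqref{DSS} gives $x\le C\ln[1/(\epsilon(1-v))]$. Therefore $\int_0^1(1-e^{-2kx})\,dv\le C\kappa$ and $e^{-2kx}\ge c(1-v)^{1/2}$. For the measure $d\nu=\epsilon f_k\,dv$ on $[0,1]$, these estimates imply
\begin{equation}
\nu_0:=\int d\nu=\tfrac12+O(\kappa),\qquad
\int A_k\,d\nu=\tfrac12\Big(1-\frac k\epsilon\Big)+O(\kappa),\qquad |A_k|\le C. \label{moments}
\end{equation}

Write an even $q$ as $f_k\eta$. Let $\bar\eta$ be the $\nu$-average of $\eta$, and let $V=\int(\eta-\bar\eta)^2d\nu$. By Eqs.~\eqref{Jacobi} and~\eqref{key},
\begin{equation}
-\frac\epsilon4\ip{q}{(L_-+k^2)q}=\int A_k\eta^2d\nu-\mathcal D,\qquad
\|\Pi q\|^2=\frac{4\nu_0^2\bar\eta^2}{S\epsilon^2}, \label{form}
\end{equation}
where
\[
\mathcal D=\frac\epsilon2\int_0^1f_k^2(1-v^2)w\,\eta_v^2\,dv
\ge\frac c\epsilon\int_0^1w^3(1-v)^{3/2}\eta_v^2\,dv .
\]
The Cauchy-Schwarz inequality gives
\[
|\eta(v)-\eta(\tfrac12)|^2\le C\epsilon\mathcal D\,\big[w^{-2}+(1-v)^{-1/2}\big].
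\]
Integrating against $d\nu\le Cw\,dv$, we get $V\le C\kappa\mathcal D$. Thus, for small $\kappa$,
\[
\int A_k\eta^2d\nu-\mathcal D
\le\bar\eta^2\int A_k\,d\nu+C|\bar\eta|\sqrt V+CV-\frac{V}{C\kappa}
\le\bar\eta^2\Big(\int A_k\,d\nu+C\kappa\Big).
\]
By Eq.~\eqref{moments}, the right side is nonpositive at $k=\epsilon(1+C'\kappa)$ if $C'$ is large enough. Hence $k_c\le\epsilon(1+C'\kappa)$, and (a) supplies the matching lower bound. For $k<k_c$ the same inequality bounds $\Phi$ from above, while $\eta=1$ in Eq.~\eqref{form} bounds it from below. Together they give
\[
\Phi(k^2)=\frac{S\epsilon}{\nu_0^2}\Big[\int A_k\,d\nu+O(\kappa)\Big]
=4\sigma(\epsilon-k)+O(\epsilon\kappa).
\]
Since $\lambda_*^2/\lambda^2=1+O(\epsilon)$ by Eq.~\eqref{error}, this proves (d). \hfill$\square$

\medskip
According to Eq.~\eqref{flat}, the fastest mode has $k\simeq2k_c/3$ and $\lambda^2\simeq4\sigma\epsilon^3/27$. Near threshold $\epsilon\simeq2\sqrt e\,(\mu-\mu_c)$. In the units of Eq.~\eqref{eGPE} we therefore obtain
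\begin{equation}
k_c\simeq2e^{1/4}(\mu-\mu_c),\qquad
\lambda_{\max}\simeq\Big(\frac{32\sqrt e\,\sigma}{27}\Big)^{1/2}(\mu-\mu_c)^{3/2}.
\label{law}
\end{equation}

For general $\epsilon$, Eq.~\eqref{upper} and $k^2K\le1$ give $4\lambda^2\ge k^2(k_c^2-k^2)$. Combining this with (a), (c) and Eq.~\eqref{slope}, we find, again in the units of Eq.~\eqref{eGPE},
\[
\frac{n\epsilon^2}{4(1+\epsilon)}\le\lambda_{\max}\le\frac{n\epsilon}{\sqrt{12}}.
\]
Both sides grow linearly at large $\mu$, since $n\epsilon\simeq\mu$ there. This agrees with the nearly linear trend computed in Ref.~\cite{BKKM}. Equation~\eqref{law} shows that the trend does not extend down to $\mu_c$, where wide stripes live longer than a linear law would suggest.

\section{Summary \& Perspectives}\label{sec:end}

The planar kink is nonlinearly stable in unbounded 2D and 3D geometries. Its profile and its local phase coherence persist for all times. Its position drifts by at most a constant times $\sqrt\E\,t^{1/3}$ in 2D and $\sqrt{\E\ln t}$ in 3D, and neither bound can be improved as an estimate in terms of the excess energy.

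For the DSS, Eq.~\eqref{disp} gives the snaking rate to within $10\%$ over the whole band and the whole existence range. Its relative error vanishes both at long wavelengths and as $\mu\to\mu_c$. In the latter limit the band takes the form $\lambda^2\simeq\sigma k^2(k_c-k)$, which is the capillary law of a free surface with one added destabilizing term.

Several questions remain. We have not shown that a perturbed kink relaxes to a flat one, which would require dispersive estimates for coupled sound and capillary waves. Bubbles and droplets were not treated. Finally, our reduction of the BdG problem relies on a real profile, so moving gray stripes need a further idea.

\end{document}
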